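\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm, bm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\newcommand{\abs}[1]{\left| #1 \right|}
\newcommand{\ideal}[1]{\left\langle #1 \right\rangle}
\renewcommand{\gets}{\longleftarrow}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bba}{\bm{a}}
\newcommand{\bbb}{\bm{b}}
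\newcommand{\bbc}{\bm{c}}
\newcommand{\bbd}{\bm{d}}
\newcommand{\bbe}{\bm{e}}
\newcommand{\bbn}{\bm{n}}
\newcommand{\bbu}{\bm{u}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\pdim}{pdim}
\DeclareMathOperator{\Tor}{Tor}

\begin{document}

\title{Virtual resolutions from Koszul complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Berkesch, Erman, and Smith showed that, on a product of projective spaces,
  multigraded regularity selects a virtual resolution inside a minimal free
  resolution. We prove this theorem by one induction on the degree, with no
  use of Beilinson monads, hypercohomology, or the cohomology of line bundles.
  Koszul complexes also give direct proofs of their two results on short
  virtual resolutions, and extend the one for points to arbitrary subschemes.
\end{abstract}

\maketitle

\setcounter{section}{1}

\noindent
A minimal free resolution over a Cox ring records every graded piece of a
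module, whereas the associated sheaf depends only on the sufficiently positive
pieces. On a product of projective spaces, this discrepancy can account for
most of the resolution. Berkesch, Erman, and Smith~\cite{BES} introduced the
following notion in order to discard the excess.

\begin{definition}
  Let $M$ be a graded module over the Cox ring of a smooth projective toric
  variety. A complex $G := [G_0 \gets G_1 \gets \dotsb]$ of graded free
  modules is a \define{virtual resolution} of $M$ if its sheafification
  $\widetilde{G}$ resolves the sheaf $\widetilde{M}$.
\end{definition}

Let $S$ be the $\ZZ^r$-graded Cox ring of
$\PP^{\bbn} := \PP^{n_1} \times \dotsb \times \PP^{n_r}$ and let $B$ be its
irrelevant ideal. We write $[C]_{\bba}$ for the strand of a graded complex $C$
in degree $\bba \in \ZZ^r$. Our main goal is an elementary proof of
Theorem~1.3 in \cite{BES}, which we obtain in a slightly stronger form.

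\begin{theorem}
  \label{thm:main}
  Let $M$ be a finitely generated $\ZZ^r$-graded $S$-module and let
  $\bbd \in \ZZ^r$. Assume that $H_B^p(M)_{\bba} = 0$ for all $p \geq 0$ and
  all $\bba \geq \bbd$, as happens whenever $M$ is $B$-saturated and
  $\bbd$-regular. In a minimal free resolution of $M$, let $G$ be the
  subcomplex formed by the summands whose generators have degree at most
  $\bbd + \bbn$. Then $[G]_{\bba}$ is a resolution of $M_{\bba}$ for every
  $\bba \geq \bbd$. In particular, $G$ is a virtual resolution of $M$.
\end{theorem}

\noindent
The only earlier proof known to us is the original one. It computes the
hypercohomology of twists of the discarded quotient complex from the cohomology
of line bundles, and then concludes with the Beilinson monads for complexes
constructed in \cite{EES}. The assertion about strands can be deduced from that
result afterwards. We prove it first, because it admits an induction. It holds
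by construction on the \define{box} $\bbd \leq \bba \leq \bbd + \bbn$, and for
any other $\bba \geq \bbd$, the Koszul complex of a single factor relates the
strand in degree $\bba$ to strands already treated. The complete argument
appears in Section~\ref{sec:box}.

Passing from $n+1$ consecutive twists to the next one with a Koszul complex is
a classical idea. It drives the proof of Mumford's theorem on regularity, and
it is a standard route to Beilinson's theorem~\cite{Bei} that $n+1$ consecutive
line bundles generate the derived category of $\PP^n$; see Section~1.8 in
\cite{Laz} and Theorem~4 in \cite{Orl}. In this sense, our
Lemma~\ref{lem:box} is a module-theoretic counterpart of Lemma~3.3 in
\cite{BES}. \v{C}ech and Koszul complexes are also combined in \cite{BCS}, to
compute the Betti numbers of truncations. The simplification here comes from
splicing $G$ onto the \v{C}ech complex of $M$. Every term of the spliced complex
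satisfies the Koszul recurrence for an immediate reason, so there is no
cohomology left to compute.

The same Koszul complexes control length. Let $P_i$ be the ideal generated by
the coordinates on the factor $\PP^{n_i}$. The next result, established in
Section~\ref{sec:short}, recovers Proposition~1.2 and Theorem~1.5 in \cite{BES}.

\begin{theorem}
  \label{thm:short}
  Let $M$ be a finitely generated $\ZZ^r$-graded $B$-saturated $S$-module and
  let $I$ be a homogeneous $B$-saturated $S$-ideal.
  \begin{enumerate}
  \item[(i)] The module $M$ has a virtual resolution of length at most
    $\abs{\bbn} = \dim \PP^{\bbn}$.
  \item[(ii)] Assume that $n_r \geq 1$ and set
    $Q := P_1^{a_1} \cap \dotsb \cap P_{r-1}^{a_{r-1}}$, where the exponents
    are sufficiently large. The minimal free resolution of $S/(I \cap Q)$ is a
    virtual resolution of $S/I$ of length at most $\abs{\bbn}$. Equality holds
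    if $I$ defines a zero-dimensional scheme.
  \end{enumerate}
\end{theorem}

\noindent
Unless $\PP^{\bbn}$ is a point, the condition $n_r \geq 1$ can be arranged by
reordering the factors. Part~(i) also follows from the linear truncations in
\cite{EES}, and it is now known for all smooth projective toric varieties; see
\cite{HHL} and \cite{BE1}. Part~(ii) is proved for zero-dimensional schemes in
Theorem~4.1 of \cite{BES}, with explicit exponents for points in a product of
two projective spaces in \cite{HNV} and \cite{BBD}. A related result for
monomial ideals appears in \cite{Yan}. We have not found the statement for
arbitrary subschemes in the literature.

\subsection*{Conventions}

We fix a field $\kk$ and a vector $\bbn \in \NN^r$. The ring
$S := \kk[x_{i,j} : 1 \leq i \leq r,\ 0 \leq j \leq n_i]$ is graded by giving
$x_{i,j}$ the degree $\bbe_i$, the $i$-th standard basis vector of $\ZZ^r$.
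Degrees are compared componentwise and $\abs{\bba} := a_1 + \dotsb + a_r$. We
have $P_i = \ideal{x_{i,0}, \dotsc, x_{i,n_i}}$, and
$B = P_1 \cap \dotsb \cap P_r$ is generated by the monomials of degree
$(1, \dotsc, 1)$. All modules are $\ZZ^r$-graded, all maps preserve degrees,
and all tensor products are taken over $S$. Sheafification is exact and sends
$B$-torsion modules to zero.

A module $M$ is $B$-saturated if $H_B^0(M) = 0$, and an ideal $I$ is
$B$-saturated if the module $S/I$ is. Following \cite{MS}, a $B$-saturated
module $M$ is $\bbd$-regular if $H_B^p(M)_{\bba} = 0$ whenever $p \geq 1$ and
$\bba \geq \bbd - \bbu$ for some $\bbu \in \NN^r$ with $\abs{\bbu} = p-1$. This
range contains every $\bba \geq \bbd$, so such a module does satisfy the
hypothesis of Theorem~\ref{thm:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Exactness Beyond the Box}
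\label{sec:box}

\noindent
This section proves Theorem~\ref{thm:main}. Let $K^i$ be the Koszul complex on
$x_{i,0}, \dotsc, x_{i,n_i}$, whose terms are
$K^i_q = S(-q \bbe_i)^{\binom{n_i+1}{q}}$ for $0 \leq q \leq n_i+1$. We rely on
three textbook facts.
\begin{enumerate}
\item[(a)] The complex $K^i$ resolves $S/P_i$, and $P_i$ annihilates the
  homology of $K^i \otimes N$ for every $S$-module $N$; see Chapter~17 in
  \cite{Eis}.
\item[(b)] The local cohomology $H_B^p(M)$ is the $p$-th cohomology of the
  \v{C}ech complex
  $0 \to M \to \check{C}^1 \to \check{C}^2 \to \dotsb$ on the monomial
  generators of $B$. This complex is bounded and, for $p \geq 1$, the term
  $\check{C}^p$ is a direct sum of localizations $M[m^{-1}]$ at monomials
  $m \in B$; see Lecture~7 in \cite{ILL}.
\item[(c)] If the rows of a bounded double complex are exact at every position
  of total degree $j$, then its total complex is exact in homological degree
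  $j$, as one sees by filtering by rows. The same holds for columns.
\end{enumerate}

A single lemma carries exactness from the box to the entire orthant.

\begin{lemma}
  \label{lem:box}
  Let $C$ be a bounded complex in which every term is a direct sum of free
  modules $S(-\bbc)$ with $\bbc \leq \bbd + \bbn$ and localizations $M[m^{-1}]$
  of an $S$-module $M$ at monomials $m \in B$. If $[C]_{\bba}$ is exact for all
  $\bbd \leq \bba \leq \bbd + \bbn$, then it is exact for all $\bba \geq \bbd$.
\end{lemma}

\begin{proof}
  We induct on $\abs{\bba - \bbd}$. Degrees in the box are covered by the
  hypothesis, so we may assume that $a_i > d_i + n_i$ for some $i$. Consider
  the double complex $[K^i \otimes C]_{\bba}$.

  Its rows are direct sums of complexes $[K^i \otimes N]_{\bba}$, where $N$ is
  one of the two kinds of summand, and these are exact by~(a). Indeed, if
  $N = S(-\bbc)$, then $K^i \otimes N$ resolves $(S/P_i)(-\bbc)$, which
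  vanishes in degree $\bba$ because $a_i > c_i$. If $N = M[m^{-1}]$, then some
  variable $x_{i,j}$ divides $m$, and it acts on the homology of
  $K^i \otimes N$ both bijectively and as zero. Hence, the total complex is
  exact by~(c).

  Its $q$-th column is a direct sum of copies of $[C]_{\bba - q\bbe_i}$. For
  $1 \leq q \leq n_i + 1$, we have $\bba - q \bbe_i \geq \bbd$, so this column
  is exact by induction. The remaining column $[C]_{\bba}$ is a subcomplex of
  the total complex, and the quotient is exact by~(c). Therefore, $[C]_{\bba}$
  is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Let $F$ be the minimal free resolution, which is bounded by the Hilbert
  Syzygy Theorem. The module $G_j$ is the submodule of $F_j$ generated by the
  elements of degree at most $\bbd + \bbn$. Thus, $G$ is a subcomplex of $F$,
  and $[G]_{\bba} = [F]_{\bba}$ resolves $M_{\bba}$ whenever
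  $\bba \leq \bbd + \bbn$. Splice $G$ onto the \v{C}ech complex of $M$, using
  the composite $\check{C}^1 \gets M \gets G_0$, to obtain
  \[
    C := \bigl[\, \dotsb \gets \check{C}^2 \gets \check{C}^1 \gets G_0 \gets
    G_1 \gets \dotsb \,\bigr] \, .
  \]
  For $\bba \geq \bbd$, the hypothesis says that
  $0 \to M_{\bba} \to (\check{C}^1)_{\bba} \to (\check{C}^2)_{\bba} \to \dotsb$
  is exact, so
  \[
    \text{$[C]_{\bba}$ is exact} \quad \Longleftrightarrow \quad
    \text{$[G]_{\bba}$ resolves $M_{\bba}$} \, .
  \]
  The right side holds on the box. By Lemma~\ref{lem:box}, both sides hold for
  all $\bba \geq \bbd$.

  It follows that the homology of $0 \gets M \gets G_0 \gets G_1 \gets \dotsb$
  vanishes in all degrees $\bba \geq \bbd$. Since $B$ is generated in degree
  $(1, \dotsc, 1)$, this homology is $B$-torsion, and $\widetilde{G}$ resolves
  $\widetilde{M}$.
\end{proof}

\begin{remark}
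  For $G$ to be a virtual resolution, it suffices that the local cohomology
  vanish on the box. In that case, Lemma~\ref{lem:box} still applies to $C$, so
  $\widetilde{C}$ is exact. The \v{C}ech complex of $M$ has $B$-torsion
  cohomology, so its sheafification is exact as well. Undoing the splice shows
  that $\widetilde{G}$ resolves $\widetilde{M}$.
\end{remark}

A small example displays the induction.

\begin{example}
  The ideal $I := \ideal{x_{1,0}, x_{2,0}} \cap \ideal{x_{1,1}, x_{2,1}}$
  defines two points in $\PP^1 \times \PP^1$, and the minimal free resolution
  of $S/I$ is
  \[
    S \gets
    \begin{matrix}
      S(-2,0) \\[-3pt] \oplus \\[-3pt] S(-1,-1)^2 \\[-3pt] \oplus \\[-3pt] S(0,-2)
    \end{matrix}
    \gets
    \begin{matrix}
      S(-2,-1)^2 \\[-3pt] \oplus \\[-3pt] S(-1,-2)^2
    \end{matrix}
    \gets S(-2,-2) \gets 0 \, .
  \]
  The points impose independent conditions on forms of every degree
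  $\bba \geq (1,0)$, so Theorem~\ref{thm:main} applies with $\bbd = (1,0)$ and
  gives
  \[
    G = \bigl[\, S \gets S(-2,0) \oplus S(-1,-1)^2 \gets S(-2,-1)^2 \gets 0
    \,\bigr] \, .
  \]
  The degree $(1,2)$ lies outside the box, and the proof uses $K^2$ to reach it
  from the degrees $(1,1)$ and $(1,0)$. The degree $(0,2)$ lies outside the
  orthant, and there the conclusion fails: the strand of $G$ is a single
  $3$-dimensional vector space, whereas $(S/I)_{(0,2)}$ has dimension $2$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Short Virtual Resolutions}
\label{sec:short}

\noindent
We derive both parts of Theorem~\ref{thm:short} from one bound on projective
dimension. The bound comes from writing the Koszul complex on all of the
variables as a double complex, a device also used by Brown and Erman in
Section~4 of \cite{BE2}. For $\bba \in \ZZ^{r-1}$, let $M_{\geq (\bba,*)}$
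denote the sum of the pieces $M_{\bbb}$ with $b_i \geq a_i$ for all $i < r$.
This is a submodule of $M$ with $B$-torsion quotient, so it defines the same
sheaf as $M$.

\begin{proposition}
  \label{pro:pdim}
  Let $M$ be a finitely generated $S$-module such that
  $\HH_q(K^r \otimes M) = 0$ for all $q > t$. If every entry of
  $\bba \in \ZZ^{r-1}$ is sufficiently large, then we have
  \[
    \pdim M_{\geq (\bba,*)} \leq n_1 + \dotsb + n_{r-1} + t \, .
  \]
\end{proposition}

\begin{proof}
  By~(a), the homology of $K^i \otimes M$ is finitely generated over $S/P_i$.
  For each $i < r$, we may therefore take $a_i$ so large that
  $[K^i \otimes M]_{\bbb}$ is exact whenever $b_i > a_i + n_i$. Set
  $N := M_{\geq (\bba,*)}$ and fix $\bbc \in \ZZ^r$. Since
  $\Tor_j^S(N, \kk)_{\bbc}$ is the $j$-th homology of
  $T := [K^1 \otimes \dotsb \otimes K^r \otimes N]_{\bbc}$, it suffices to show
  that $\HH_j(T) = 0$ for $j > n_1 + \dotsb + n_{r-1} + t$.

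  First, suppose that $c_i > a_i + n_i$ for some $i < r$. Separating $K^i$ from
  the other Koszul complexes presents $T$ as the total complex of a double
  complex whose rows are direct sums of strands $[K^i \otimes N]_{\bbb}$ with
  $b_i = c_i$. Because $b_i - (n_i+1) \geq a_i$, each of these strands is either
  zero or equal to $[K^i \otimes M]_{\bbb}$. The rows are thus exact, and so is
  $T$.

  Otherwise, we have $c_i \leq a_i + n_i$ for all $i < r$, and we separate
  $K^r$ instead. The $p$-th row is a direct sum of strands
  $[K^r \otimes N]_{\bbc - \bbu}$, where $\bbu \in \NN^{r-1} \times \{0\}$ and
  $\abs{\bbu} = p$. Such a strand is zero unless $c_i - u_i \geq a_i$ for all
  $i < r$. When these inequalities hold, the strand equals
  $[K^r \otimes M]_{\bbc - \bbu}$, and $u_i \leq n_i$ for all $i < r$. Hence,
  only the rows with $p \leq n_1 + \dotsb + n_{r-1}$ can be nonzero, and they
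  have no homology beyond position $t$. Applying~(c) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
  Up to a twist, the top homology $\HH_{n_r+1}(K^r \otimes M)$ is the submodule
  of $M$ annihilated by $P_r$. It vanishes because $B \subseteq P_r$ and $M$ is
  $B$-saturated. By Proposition~\ref{pro:pdim} with $t = n_r$, the minimal free
  resolution of $M_{\geq (\bba,*)}$ has length at most $\abs{\bbn}$. This
  proves part~(i).

  For part~(ii), consider the exact sequence
  \[
    \HH_{q+1}(K^r \otimes S/I) \longrightarrow \HH_q(K^r \otimes I)
    \longrightarrow \HH_q(K^r) \, .
  \]
  When $q \geq n_r \geq 1$, the left term vanishes by the previous paragraph
  and the right term vanishes by~(a). Since $I \cap Q = I_{\geq (\bba,*)}$,
  Proposition~\ref{pro:pdim} with $t = n_r - 1$ gives
  $\pdim (I \cap Q) \leq \abs{\bbn} - 1$. It follows that
  $\pdim S/(I \cap Q) \leq \abs{\bbn}$. The ideal $Q$ contains a power of $B$,
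  so $S/(I \cap Q)$ and $S/I$ define the same sheaf.

  If $I$ defines a zero-dimensional scheme, then it has a minimal prime of
  codimension $\abs{\bbn}$ that does not contain $B$. Localizing
  $S/(I \cap Q)$ at this prime yields a nonzero module of finite length over a
  regular local ring of dimension $\abs{\bbn}$. By the Auslander--Buchsbaum
  Formula~\cite[Theorem~19.9]{Eis}, its projective dimension is $\abs{\bbn}$,
  which supplies the reverse inequality.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions}

\noindent
The proof of Lemma~\ref{lem:box} depends on the product structure through the
fact that $K^i$ moves only the $i$-th coordinate of a degree, while $S/P_i$
does not move it at all. On a general smooth projective toric variety, the
components of the irrelevant ideal still provide Koszul complexes, but their
degrees are no longer separated in this way.

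\begin{question}
  For which smooth projective toric varieties is there a finite set of degrees
  from which these Koszul complexes propagate exactness to a translate of the
  nef cone? When does such a set select a virtual resolution inside a minimal
  free resolution?
\end{question}

\end{document}
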